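\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the weak-type bound for the Bergman projection]{A short proof of the weighted weak-type $(1,1)$ bound for the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Nieraeth, Stockdale, and Wagner that the positive Bergman operator maps $L^1(\sigma)$ to $L^{1,\infty}(\sigma)$ with norm at most a constant times $[\sigma]_{B_1}(\log[\sigma]_{B_\infty}+1)$. The proof consists of one good-$\lambda$ inequality, obtained by cutting each Carleson tent into two pieces. It applies to the upper half-plane and to every bounded simple domain in $\C^n$.
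\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

For a domain $\Omega\subseteq\C^n$, let $P$ denote the Bergman projection, which maps $L^2(\Omega)$ orthogonally onto its subspace of holomorphic functions. We work on the upper half-plane $\HH$, with area measure $A$, and postpone other domains to Section \ref{Simple}. On $\HH$, the projection and its positive majorant are
$$
Pf(z)=-\frac1\pi\int_{\HH}\frac{f(w)}{(z-\overline w)^2}\,dA(w)
\quad\text{and}\quad
P^+f(z)=\frac1\pi\int_{\HH}\frac{|f(w)|}{|z-\overline w|^2}\,dA(w).
$$

The weighted theory of these operators, which goes back to Bekoll\'e and Bonami \cite{BB,B}, is expressed through the Carleson tents $Q_I:=I\times(0,\ell(I)]$ over bounded intervals $I\subseteq\mathbb{R}$. Write $\langle f\rangle_{Q_I}$ for the average of $f$ over $Q_I$, and let $Mf:=\sup_I\langle|f|\rangle_{Q_I}\chi_{Q_I}$. A weight $\sigma$ belongs to $B_1$, respectively $B_\infty$, when
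$$
[\sigma]_{B_1}:=\sup_I\langle\sigma\rangle_{Q_I}\|\sigma^{-1}\|_{L^\infty(Q_I)},
\quad\text{respectively}\quad
[\sigma]_{B_\infty}:=\sup_I\frac1{\sigma(Q_I)}\int_{Q_I}M(\sigma\chi_{Q_I})\,dA,
$$
is finite. These definitions give $M\sigma\le[\sigma]_{B_1}\sigma$ almost everywhere and $1\le[\sigma]_{B_\infty}\le[\sigma]_{B_1}$.

The purpose of this note is to give a simpler proof of the following result of Chen, Nieraeth, Stockdale, and Wagner.

\begin{thm}[{\cite[Theorem 1.1]{CNSW}}]\label{Main}
If $\sigma\in B_1$, then
$$
\|P^+\|_{L^1(\HH,\sigma)\to L^{1,\infty}(\HH,\sigma)}\lesssim[\sigma]_{B_1}(\log[\sigma]_{B_\infty}+1).
$$
\end{thm}

\noindent In fact, for every $\sigma\in B_\infty$ we prove the inequality
\begin{equation}\label{FS}
\|P^+f\|_{L^{1,\infty}(\HH,\sigma)}\lesssim(\log[\sigma]_{B_\infty}+1)\int_{\HH}|f|\,M\sigma\,dA.
\end{equation}

The model for Theorem \ref{Main} is the $A_1$ bound for Calder\'on-Zygmund operators of Lerner, Ombrosi, and P\'erez \cite{LOP}, in the mixed form due to Hyt\"onen and P\'erez \cite{HP}. Their proofs use a reverse H\"older inequality, which $B_1$ weights need not satisfy. Stockdale and Wagner \cite{SW} treated weights of bounded hyperbolic oscillation, for which such an inequality is available.

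For general weights, two proofs are given in \cite{CNSW}. Both discard a level set of a maximal function, sort the tents into infinitely many classes according to the size of $\langle f\rangle_{Q_I}$, and prove a disjointness property within each class. Both then sort the tents a second time, by the density of a test set. The first proof, modeled on \cite{NS}, recombines the classes by H\"older's inequality with an optimized exponent. The second, modeled on \cite{CR}, does so by estimating a double series.

Two recent results on sparse operators also yield the dyadic form of \eqref{FS}. Gon\c{c}alves and Lorist \cite[Theorem B]{GL} prove it on general filtered spaces. Following \cite{LS,DLR}, they too decompose by the size of the averages, and they control the tail of this decomposition by a weighted counting estimate. The estimate also follows, by Jensen's inequality, from the finer selection lemma of Rivera-R\'ios \cite[Lemma 2.1]{RR}, whose proof is considerably longer.

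Our proof does not sort the tents by their averages, and it uses no maximal theorem, no H\"older inequality, and no $L^p$ estimate. We keep only the tents that carry the dyadic sum from height $\lambda$ to height $2\lambda$, and we cut each of them into two pieces at a depth of $N$ generations. The first pieces overlap at most $N+1$ times. The second pieces occupy a fraction $2^{-N}$ of their tents, and the average of $f$ over them is controlled by $2\lambda$. Their contribution can therefore be absorbed once $2^N$ is a large multiple of $[\sigma]_{B_\infty}$, and this accounts for the logarithm.

The ingredients have precedents. Stopping a sum between two heights is the classical device behind good-$\lambda$ inequalities \cite{Bu}. A good-$\lambda$ inequality for sparse operators appears in \cite{DFPR}, and \cite[Section 3]{NS} explains how to combine it with the decomposition by averages to obtain the $A_1$ bound. Cutting a cube after a fixed number of generations is done in \cite[Section 3]{DLR}, in \cite{CR}, and in \cite[Lemma 3.8]{CNSW}, each time inside a single class of comparable averages. Our contribution is the observation that one cut, applied to the whole stopped family, makes those classes unnecessary.

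Section \ref{Prelim} contains two standard facts about dyadic tents, with proofs. Theorem \ref{Main} is proved in Section \ref{Results} and extended to bounded simple domains in Section \ref{Simple}.

\section{Preliminaries}\label{Prelim}

Implicit constants in the notation $\lesssim$ depend only on the domain. A weight is an almost everywhere positive function $\sigma$ that is integrable over every tent. We put $\sigma(E):=\int_E\sigma\,dA$ and $\|g\|_{L^{1,\infty}(\HH,\sigma)}:=\sup_{\lambda>0}\lambda\,\sigma(\{|g|>\lambda\})$.

By a dyadic grid we mean one of the two collections
$$
\DD^\alpha:=\big\{2^j\big([0,1)+k+(-1)^j\alpha\big)\colon j,k\in\mathbb{Z}\big\},\qquad\alpha\in\{0,\tfrac13\}.
$$
In a dyadic grid $\DD$, any two intervals are nested or disjoint, and so are their tents. The upper halves $T_I:=I\times(\ell(I)/2,\ell(I)]$, $I\in\DD$, are pairwise disjoint, and $A(Q_I)=2A(T_I)$. Set
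$$
S_\DD f:=\sum_{I\in\DD}\langle f\rangle_{Q_I}\chi_{Q_I}.
$$

The first fact is the dyadic domination of Pott and Reguera \cite[Proposition 3.4]{PR}.

\begin{prop}\label{Domination}
If $f\ge0$ is measurable, then $P^+f\le\frac{36}{\pi}(S_{\DD^0}f+S_{\DD^{1/3}}f)$.
\end{prop}

\begin{proof}
Given $z,w\in\HH$, put $d:=|z-\overline w|$ and choose $j$ with $3d<2^j\le6d$. At scale $2^j$, the endpoints of one grid are at distance at least $2^j/3>d$ from those of the other. Hence one of the grids has an interval $I$ of length $2^j$ containing both $\operatorname{Re}z$ and $\operatorname{Re}w$. Since $\operatorname{Im}z+\operatorname{Im}w\le d$, we get $z,w\in Q_I$, and $|z-\overline w|^{-2}\le36/A(Q_I)$. Integrating against $f(w)$ gives the claim.
\end{proof}

The second fact is the usual packing property of $B_\infty$ weights; see also \cite[Lemma 2.2]{CNSW}.

\begin{lemma}\label{Packing}
If $\sigma\in B_\infty$ and $\GG$ is a finite subset of a dyadic grid, then
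$$
\sum_{I\in\GG}\sigma(Q_I)\le2[\sigma]_{B_\infty}\,\sigma\Big(\bigcup_{I\in\GG}Q_I\Big).
$$
\end{lemma}

\begin{proof}
For $I\subseteq J$ we have $\sigma(Q_I)=2\langle\sigma\rangle_{Q_I}A(T_I)\le2\int_{T_I}M(\sigma\chi_{Q_J})\,dA$. As the $T_I$ are disjoint, the intervals of $\GG$ inside $J$ contribute at most $2[\sigma]_{B_\infty}\sigma(Q_J)$. Sum over the maximal $J\in\GG$, whose tents are disjoint.
\end{proof}

\section{Main Result}\label{Results}

Theorem \ref{Main} is a consequence of the following good-$\lambda$ inequality.

\begin{prop}\label{GoodLambda}
Let $\sigma\in B_\infty$, let $f\ge0$ be integrable over every tent, let $\FF$ be a finite subset of a dyadic grid, and put $F:=\sum_{I\in\FF}\langle f\rangle_{Q_I}\chi_{Q_I}$. Then, for all $\lambda>0$ and all integers $N\ge1$,
$$
\lambda\,\sigma(\{F>2\lambda\})\le(N+1)\int_{\HH}f\,M\sigma\,dA+2^{2-N}[\sigma]_{B_\infty}\,\lambda\,\sigma(\{F>\lambda\}).
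$$
\end{prop}

\begin{proof}
Write $a_I:=\langle f\rangle_{Q_I}$ and $s_I:=\sum_{J\in\FF,\,J\supsetneq I}a_J$. When $F(z)$ is summed from the largest tent containing $z$ down to the smallest, the term $a_I$ raises the partial sum from $s_I$ to $s_I+a_I$. The family
$$
\GG:=\{I\in\FF\colon s_I\le2\lambda\ \text{ and }\ s_I+a_I>\lambda\}
$$
therefore has the following properties.
\begin{enumerate}
\item[(i)] If $F(z)>2\lambda$, then $\sum_{I\in\GG}a_I\chi_{Q_I}(z)\ge\lambda$, because the segments $(s_I,s_I+a_I]$ with $I\in\GG$ and $z\in Q_I$ cover $(\lambda,2\lambda]$.
\item[(ii)] If $I\in\GG$, then $F\ge s_I+a_I>\lambda$ on $Q_I$.
\item[(iii)] If $J,K\in\GG$ and $J\supsetneq K$, then $a_J\le s_K\le2\lambda$.
\end{enumerate}

For $I\in\GG$, let $E_I$ be the set of $w\in Q_I$ that lie in at most $N$ tents $Q_J$ with $J\in\GG$ and $J\subsetneq I$. The tents containing a given point form a chain, so
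\begin{equation}\label{Overlap}
\sum_{I\in\GG}\chi_{E_I}\le N+1.
\end{equation}
If $w\in Q_I\setminus E_I$, list the intervals of $\GG$ whose tents contain $w$, from $I$ downward, as
$$
I=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_N\supsetneq I_{N+1}\supsetneq\cdots.
$$
By (iii), $a_{I_N}\le2\lambda$. As $w$ varies, the tents $Q_{I_N}$ cover $Q_I\setminus E_I$. Any two of them are equal or disjoint, since each is exactly $N$ generations of $\GG$ below $Q_I$. They all lie in the strip $I\times(0,2^{-N}\ell(I)]$, so their total area is at most $2^{-N}A(Q_I)$. Hence
\begin{equation}\label{Small}
\int_{Q_I\setminus E_I}f\,dA\le2\lambda\cdot2^{-N}A(Q_I).
\end{equation}

Using (i), and then \eqref{Small} and the bound $\langle\sigma\rangle_{Q_I}\le M\sigma$ on $E_I$, we obtain
\begin{align*}
\lambda\,\sigma(\{F>2\lambda\})\le\sum_{I\in\GG}a_I\,\sigma(Q_I)
&=\sum_{I\in\GG}\langle\sigma\rangle_{Q_I}\int_{Q_I}f\,dA\\
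&\le\sum_{I\in\GG}\int_{E_I}f\,M\sigma\,dA+2^{1-N}\lambda\sum_{I\in\GG}\sigma(Q_I).
\end{align*}
Apply \eqref{Overlap} to the first sum, and Lemma \ref{Packing} and (ii) to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $M\sigma\le[\sigma]_{B_1}\sigma$, it suffices to prove \eqref{FS}. We may assume that $f\ge0$ and $\int_{\HH}f\,M\sigma\,dA<\infty$. Then $f$ is integrable over every tent, as $M\sigma\ge\langle\sigma\rangle_{Q_I}>0$ on $Q_I$.

Let $F$ be as in Proposition \ref{GoodLambda}. The quantity $W:=\|F\|_{L^{1,\infty}(\HH,\sigma)}$ is finite because $\FF$ is finite. Choose $N:=\lceil\log_2[\sigma]_{B_\infty}\rceil+4$, so that $2^{2-N}[\sigma]_{B_\infty}\le\frac14$. Taking the supremum over $\lambda$ in Proposition \ref{GoodLambda} gives
$$
\frac W2\le(N+1)\int_{\HH}f\,M\sigma\,dA+\frac W4,
\qquad\text{so}\qquad
W\le4(\log_2[\sigma]_{B_\infty}+6)\int_{\HH}f\,M\sigma\,dA.
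$$
Letting $\FF$ increase to the whole grid $\DD$ gives the same bound for $\|S_\DD f\|_{L^{1,\infty}(\HH,\sigma)}$. Now \eqref{FS} follows from Proposition \ref{Domination}.
\end{proof}

\section{Extensions to simple domains}\label{Simple}

Theorem \ref{Main} is also asserted in \cite{CNSW} for bounded simple domains. These are the smoothly bounded pseudoconvex domains $\Omega\subseteq\C^n$ that are strongly pseudoconvex, or convex of finite type, or decoupled of finite type, or of finite type in $\C^2$. Let $V$ denote volume, let $K_\Omega$ be the Bergman kernel, and put $P^+f(z):=\int_\Omega|K_\Omega(z,w)||f(w)|\,dV(w)$. As in \cite{CNSW}, the dyadic grids and Proposition \ref{Domination} are replaced by the following unweighted result of Huo, Wagner, and Wick, in which $\Omega$ itself is counted as a tent.

\begin{prop}[{\cite[Lemmas 3.9 and 3.11, Theorem 4.6]{HWW}}]\label{Tents}
If $\Omega$ is a bounded simple domain, then there are $\eta\in(0,1)$ and countable families $\TT_1,\dots,\TT_m$ of subsets of $\Omega$ of positive volume, called dyadic tents, such that
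\begin{enumerate}
\item any two tents in the same family are nested or disjoint;
\item for $Q\in\TT_i$, the set $T_Q:=Q\setminus\bigcup_{R\in\TT_i,\,R\subsetneq Q}R$ satisfies $V(T_Q)\ge\eta V(Q)$;
\item $|K_\Omega(z,w)|\lesssim\sum_{i=1}^m\sum_{Q\in\TT_i}V(Q)^{-1}\chi_Q(z)\chi_Q(w)$ for all $z,w\in\Omega$.
\end{enumerate}
\end{prop}

Define $M$, $[\sigma]_{B_1}$, and $[\sigma]_{B_\infty}$ as in Section \ref{Intro}, with suprema over the dyadic tents. Admitting more tents only increases these quantities.

\begin{thm}\label{MainSimple}
If $\Omega$ is a bounded simple domain and $\sigma\in B_1$, then
$$
\|P^+\|_{L^1(\Omega,\sigma)\to L^{1,\infty}(\Omega,\sigma)}\lesssim[\sigma]_{B_1}(\log[\sigma]_{B_\infty}+1).
$$
\end{thm}

\begin{proof}
By (3) and monotone convergence, it suffices to bound $F:=\sum_{Q\in\FF}\langle f\rangle_Q\chi_Q$ for $f\ge0$ and finite $\FF\subseteq\TT_i$. Apart from nesting, the proof of Proposition \ref{GoodLambda} uses the shape of the tents in only two places.

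The first is Lemma \ref{Packing}. The sets $T_Q$, $Q\in\TT_i$, are disjoint by (1), so by (2) that lemma holds, with the same proof, with $\eta^{-1}$ in place of $2$.

The second is the bound for the total measure of the tents $N$ generations of $\GG$ below a given $Q\in\GG$. The tents of one generation are disjoint, and each tent of the next generation lies in $R\setminus T_R$ for one of them, $R$. By (2) and induction, the $N$th generation has total volume at most $(1-\eta)^NV(Q)$. Thus \eqref{Small} holds with $(1-\eta)^N$ in place of $2^{-N}$, and we obtain
$$
\lambda\,\sigma(\{F>2\lambda\})\le(N+1)\int_\Omega f\,M\sigma\,dV+2\eta^{-1}(1-\eta)^N[\sigma]_{B_\infty}\,\lambda\,\sigma(\{F>\lambda\}).
$$
The least $N$ with $2\eta^{-1}(1-\eta)^N[\sigma]_{B_\infty}\le\frac14$ satisfies $N\lesssim\log[\sigma]_{B_\infty}+1$, and we conclude as in the proof of Theorem \ref{Main}.
\end{proof}

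\begin{rem}
The bound for $F$ uses only properties (1) and (2). The same argument therefore proves the bound $[w]_{A_1}(\log[w]_{A_\infty}+1)$ for the sparse operator of any family of dyadic cubes in $\mathbb{R}^d$ that satisfies (2).
\end{rem}

\end{document}
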